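\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{COND}{Condition}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{PRP}[LEM]{Proposition}
\theoremstyle{remark}
\newtheorem{REM}[LEM]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\sn}{{(n)}}
\newcommand{\vep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ara}{\overset{a}{\to}}
\newcommand{\aran}{\overset{a,n}{\longrightarrow}}
\newcommand{\cweak}{\overset{w}{\longrightarrow}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A short proof of convergence of the range\\ for lattice models in high dimensions}
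\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes and Perkins found seven conditions on a critical lattice model under which the rescaled set of visited sites, given long survival, converges in the Hausdorff metric to the range of super-Brownian motion. They also obtained the asymptotics of the extrinsic one-arm probability. We give a short proof of these theorems which does not use the seventh condition. The main step is a first moment estimate, at a single scale, for the ancestors of a visited site.

We also recover the applications to the voter model ($d\ge2$) and to spread-out lattice trees ($d>8$). For trees, the higher spatial moments were previously bounded by the lace expansion. Here they are deduced in a few lines from the second moment and submultiplicativity.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

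Above their critical dimensions, many lattice models have empirical measures that rescale to super-Brownian motion. Such a limit theorem does not by itself determine the limit of the set of visited sites, since a thin part of the cluster can travel a long way while carrying no mass. Holmes and Perkins \cite{HP} ruled this out under general conditions, and so proved convergence of the range.

Their argument looks forward in time from a particle, and shows that its descendants deposit mass nearby. This requires a separate hypothesis on the law of the descendants, small-mass estimates for super-Brownian motion, and a union bound over many scales. We look backward instead. If a site is visited, then throughout an earlier time interval there are nearby particles whose lines of descent survive for a macroscopic time. A small population is unlikely to contain such a particle, so the nearby population was large for much of that interval. This uses only a survival bound which is already among the hypotheses of \cite{HP}.

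The framework below is that of \cite{HP}, and we follow the numbering of conditions and theorems in its arXiv version of June 2018. No result of that paper is used in our proofs. We write $o$ for the origin, $B(x,r)$ for a closed Euclidean ball, and $|\cdot|$ for Euclidean norm or cardinality.

\subsubsection*{\emph{The voter model and lattice trees}}

Let $D$ be a symmetric step distribution on $[-L,L]^d\cap\Z^d\setminus\{o\}$ with covariance matrix $\sigma^2I$. In the \emph{voter model}, site $x$ copies the opinion ($0$ or $1$) of site $y$ at rate $D(x-y)$. The set of sites with opinion $1$ at time $t$ is $\mT_t$, and $\mT_0=\{o\}$.

For \emph{lattice trees}, take $D$ uniform on $[-L,L]^d\cap\Z^d\setminus\{o\}$. A finite tree $T$ with vertices in $\Z^d$ has weight $W(T)=\prod_{\{x,y\}}z_DD(x-y)$, where the product is over its edges and $z_D$ is the critical value. For $d>8$ and $L$ large, $\rho=\sum_{T\ni o}W(T)$ is finite. The random tree $\mT\ni o$ has law $W/\rho$, and $\mT_k$ is its set of vertices at tree distance $k$ from $o$.

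\subsubsection*{\emph{General models and ancestral relations}}

On a complete probability space with filtration $(\mF_t)$, let $(\mT_t)_{t\ge0}$ be an adapted process of finite subsets of $\Z^d$ with $\mT_0=\{o\}$. Its paths are right-continuous step functions with finitely many jumps in bounded intervals. A random relation $(u,y)\ara(t,x)$, read ``$(u,y)$ is an ancestor of $(t,x)$'', is assumed to satisfy the following.
\begin{itemize}
\item[(AR)(i)] If $(u,y)\ara(t,x)$ then $u\le t$, $y\in\mT_u$ and $x\in\mT_t$. When $u=t$, the relation holds iff $x=y\in\mT_t$. Also $(0,o)\ara(t,x)$ for every $x\in\mT_t$.
\item[(ii)] For $u\le u'\le t$, we have $(u,y)\ara(t,x)$ iff $(u,y)\ara(u',z)\ara(t,x)$ for some $z$.
\item[(iii)] The indicator of $(u,y)\ara(t,x)$ is $\mF_t$-measurable, and is jointly measurable in $(u,t,\omega)$.
\end{itemize}
The joint measurability follows from the c\`adl\`ag assumption made in \cite{HP}. Discrete time models are included by replacing each time with its integer part. By (i) and (ii), a particle has at least one ancestor at every earlier time.

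\subsubsection*{\emph{Survival probability and measure-valued processes}}

Let $S^{(1)}=\inf\{t:\mT_t=\varnothing\}$, so that $\mT_t\neq\varnothing$ iff $t<S^{(1)}$. Put $\theta(t)=\P(S^{(1)}>t)$.

\begin{COND}\label{c1}
There are constants $s_D,c>0$ and a non-decreasing function $m:[0,\infty)\to(0,\infty)$ such that, as $t\to\infty$, we have $m(t)\to\infty$, $m(t)\theta(t)\to s_D$, and $m(st)/m(t)\to s$ for each $s>0$. Moreover
\[
m(sn)\le cs\,m(n)\quad(s,n\ge1),\qquad s\,m(n)\le c\,m(sn)\quad(1\le s\le n).
\]
\end{COND}

For real $n\ge1$ define
\[
\mT^\sn_t=\frac{\mT_{nt}}{\sqrt n},\qquad S^\sn=\frac{S^{(1)}}n,\qquad X^\sn_t=\frac1{m(n)}\sum_{x\in\mT^\sn_t}\delta_x,\qquad \bar X^\sn_t=\int_0^tX^\sn_u\,du,
\]
and write $(u,y)\aran(t,x)$ for $(nu,\sqrt n\,y)\ara(nt,\sqrt n\,x)$. Let $\mu_n=m(n)\P$ and $\P^s_n=\P(\,\cdot\mid S^\sn>s)$. Constants $C$ may change from line to line, and never depend on $n$. Condition~\ref{c1} shows that $m\theta$ is bounded, that $m(n)\le Cn$, and that
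\begin{gather}
\frac{m(n)}{m(nt)}\le\frac Ct\quad\text{and}\quad\mu_n(S^\sn>t)\le\frac Ct\qquad\text{for }1/n\le t\le n,\label{surv}\\
\lim_{n\to\infty}\mu_n(S^\sn>t)=s_D/t\qquad\text{for }t>0.\label{survlim}
\end{gather}

\subsubsection*{\emph{Super-Brownian motion and the range}}

Let $\N_o$ be the canonical measure of super-Brownian motion $(X_t)$ with branching rate $\gamma$ and diffusion parameter $\sigma_0^2$ (see \cite[Section II.7]{Per}). Write $S$ for the extinction time, $\bar X_t=\int_0^tX_u\,du$, and $\N^s_o=\N_o(\,\cdot\mid S>s)$. The discrete and limiting ranges are
\[
R^\sn=\bigcup_{t\ge0}\mT^\sn_t=\supp\bar X^\sn_\infty,\qquad R=\supp\bar X_\infty .
\]
The first is a.s.\ a finite set. Put $r_0(K)=\sup_{x\in K}|x|$, and let $v_d$ be the positive radial solution of $\Delta v_d=v_d^2$ in the open unit ball which blows up at the boundary. We use two classical formulas:
\begin{equation}\label{sbm}
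\N_o(S>s)=\frac2{\gamma s},\qquad \N_o(r_0(R)>r)=\frac{\sigma_0^2v_d(0)}{\gamma r^2}\qquad(s,r>0).
\end{equation}
The first is in \cite[Section II.7]{Per}. The second is \cite[Theorem 1]{Isc}, after scaling, because super-Brownian motion started from $\delta_o$ stays in $B(o,r)$ with probability $\exp(-\N_o(r_0(R)>r))$. In particular, $R$ is a.e.\ compact. Finite measures on $\R^d$ carry the weak topology, and compact sets carry the Hausdorff metric.

\section{Statement of main results}\label{sec:main}

\subsection{Conditions}

\begin{COND}\label{c2}
The expected population $\E|\mT_t|$ is bounded in $t$.
\end{COND}

\begin{COND}\label{c3}
For $u\ge0$, $t>0$ and $y\in\Z^d$, almost surely on $\{y\in\mT_u\}$,
\[
\P\big((u,y)\ara(u+t,x)\text{ for some }x\ \big|\ \mF_u\big)\le C/m(t).
\]
\end{COND}

\begin{COND}\label{c4}
For some $p>4$ and all $0<s\le t$,
\[
\E\sum_{x,y}\1\big((t-s,y)\ara(t,x)\big)|x-y|^p\le C(s\vee1)^{p/2}.
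\]
\end{COND}

\begin{COND}\label{c5}
For some $\kappa>4$ and all $u\ge0$, $N>0$ and $y\in\Z^d$, almost surely on $\{y\in\mT_u\}$,
\[
\P\big((u,y)\ara(t,x)\text{ for some }t\le u+2\text{ and }|x-y|\ge N\ \big|\ \mF_u\big)\le CN^{-\kappa}.
\]
\end{COND}

\begin{COND}\label{c6}
For some $(\gamma,\sigma_0^2)$ and all $s,t>0$, $\ \P^s_n(\bar X^\sn_t\in\cdot)\cweak\N^s_o(\bar X_t\in\cdot)$ as $n\to\infty$.
\end{COND}

In \cite{HP}, Condition~\ref{c6} is imposed on all increments of $\bar X^\sn$. That paper also has a Condition~7, which bounds the expected number of particles whose descendants survive but have small occupation time, in terms of the probability of a similar event for the whole process. We need neither of these assumptions.

\subsection{Main results}

The modulus of continuity of the ancestral relation is
\[
\Delta_n(h)=\sup\{|x-y|:(u,y)\aran(t,x),\ t-u\le h\}.
\]
Choose $\alpha\in(0,\frac12)$ and $\beta\in(0,1]$, and define $q$, so that
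\begin{equation}\label{expo}
p(\tfrac12-\alpha)\ge2+2\beta,\qquad q:=1\wedge\frac{\kappa(\frac12-\alpha)-2}2>0 .
\end{equation}
Such a choice is possible because $p,\kappa>4$.

\begin{THM}[Modulus of continuity]\label{t1}
Under Conditions \ref{c1}--\ref{c5} there are random variables $\delta_n\in[0,1]$ such that
\begin{align}
\mu_n(\delta_n\le h)&\le C(h^\beta+n^{-q})&&\text{for }0\le h<1,\label{t1a}\\
\Delta_n(h)&\le C(h^\alpha+n^{-\alpha})&&\text{for }0\le h\le\delta_n.\label{t1b}
\end{align}
If time is discrete and parent-to-child displacements are bounded, then one can take $\delta_n>0$ and omit $n^{-q}$, and one can also omit $n^{-\alpha}$ when $h\in\Z_+/n$.
\end{THM}

The next two theorems need only the following consequence:
\begin{equation}\label{equi}
\lim_{h\downarrow0}\ \limsup_{n\to\infty}\ \mu_n(\Delta_n(h)>\vep)=0\qquad\text{for every }\vep>0.
\end{equation}
Our main result is the following.

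\begin{THM}[Convergence of the range]\label{t2}
Under Conditions \ref{c1}--\ref{c6}, for each $s>0$,
\[
\P^s_n\big((\bar X^\sn_\infty,R^\sn)\in\cdot\big)\cweak\N^s_o\big((\bar X_\infty,R)\in\cdot\big)\qquad\text{as }n\to\infty,\ n\in[1,\infty).
\]
\end{THM}

\begin{THM}[One-arm probability]\label{t3}
Under Conditions \ref{c1}--\ref{c6}, as $r\to\infty$,
\[
m(r^2)\,\P(r_0(R^{(1)})>r)\to\frac{\sigma_0^2s_Dv_d(0)}2,\qquad \frac{\P(r_0(R^{(1)})>r)}{\P(S^{(1)}>r^2)}\to\frac{\sigma_0^2v_d(0)}2 .
\]
\end{THM}

For the voter model, let $\beta_2=2\pi\sigma^2$, and for $d\ge3$ let $\beta_d$ be the probability that the random walk with steps $D$ never returns to its starting point. For lattice trees, $A,V,v$ are the positive constants of \cite{HH,HHP} recalled in Section~\ref{sec:trees}.

\begin{THM}[Voter model]\label{t4}
For $d\ge2$ the voter model satisfies Conditions \ref{c1}--\ref{c6}, for all $p,\kappa>4$, with $(\gamma,\sigma_0^2)=(2\beta_d,\sigma^2)$. Thus Theorems \ref{t1}--\ref{t3} apply, with any $\alpha\in(0,\frac12)$ and $\beta=q=1$. The one-arm probability $\P(r_0(R^{(1)})>r)$ is asymptotic to $\sigma^2v_d(0)/(2\beta_dr^2)$ if $d\ge3$, and to $v_2(0)(\log r)/(2\pi r^2)$ if $d=2$.
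\end{THM}

\begin{THM}[Lattice trees]\label{t5}
For $d>8$ and $L$ large, critical lattice trees satisfy Conditions \ref{c1}--\ref{c6}, for all $p,\kappa>4$, with $(\gamma,\sigma_0^2)=(1,v)$. Thus Theorems \ref{t1}--\ref{t3} apply, with any $\alpha\in(0,\frac12)$ and $\beta=1$, and $r^2\P(r_0(R^{(1)})>r)\to v\,v_d(0)/(AV)$.
\end{THM}

\subsection{Discussion of the proof and earlier work}

With Condition~7 added, Theorems \ref{t1}--\ref{t3} are due to Holmes and Perkins \cite{HP}, as are the two applications. The full list of seven conditions is also assumed in the later work \cite{CFHP}.

The principal new step is Proposition~\ref{lmb}, a lower bound on the mass near every point of the range. It takes the place of Condition~7, of the small-mass estimates for super-Brownian motion, and of the multiscale argument in \cite[Section 4]{HP}. Since it concerns only the law of $\bar X^\sn_\infty$, the ancestral relation need not be carried through the Skorokhod representation either.

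The idea behind it, that either the volume is large or the process must survive from a thin generation, was used by Kozma and Nachmias \cite{KN} and by van der Hofstad and Holmes \cite{HH} to estimate survival probabilities. We localise that idea in space and average it over time. The passage from a lower mass bound to convergence of supports is standard; see Athreya, L\"ohr and Winter \cite{ALW}. For unoriented percolation, lower mass bounds and convergence of the range were recently obtained by Cabezas, Croydon, Fribergh and Kawamoto \cite{CCFK} and by Blanc-Renaudie and Hutchcroft \cite{BH}. Those papers concern that particular model and do not contain the general theorem.

Theorem~\ref{t1} is proved by dyadic chaining, as are its predecessors in \cite{DIP,HP}. The union bounds in Lemma~\ref{union} are those of \cite{HP}, but the deterministic part of the argument is reduced to a one-line recursion. The deduction of Theorem~\ref{t3} and the routine parts of Sections \ref{sec:voter} and \ref{sec:trees} follow \cite{HP}.

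The difficult condition for lattice trees has been Condition~\ref{c4}. It was proved for $p=6$ in \cite{HP}, and the moment bounds giving every $p$ were proved by Sakai and Slade \cite{SS}. Both proofs need new lace expansion estimates. We use instead the elementary Lemma~\ref{moments}, whose absorption argument is in the spirit of the Hoffmann-J\o rgensen inequality \cite{HJ}.

Sections \ref{sec:mod}--\ref{sec:arm} contain the complete proofs of Theorems \ref{t1}--\ref{t3}. Sections \ref{sec:voter}--\ref{sec:moments} are needed only for the applications.

\section{Modulus of continuity}\label{sec:mod}

Let $\mT^\sn_{u,h}$ be the set of $y\in\mT^\sn_u$ such that $(u,y)$ has a descendant at rescaled time $u+h$. If $1/n\le h\le1$ and the variables $Z_y\ge0$ are $\mF_{nu}$-measurable, then Condition~\ref{c3} and \eqref{surv} give
\begin{equation}\label{key}
m(n)\,\E\sum_{y\in\mT^\sn_{u,h}}Z_y\ \le\ \frac Ch\,\E\sum_{y\in\mT^\sn_u}Z_y .
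\end{equation}
This inequality drives both this section and the next.

Fix $n$. For $k\in\Z_+$ put $h_k=2^k/n$ and, with $\sup\varnothing=0$,
\begin{align*}
H_k&=\sup\{|x-y|:\ u\in h_k\Z_+,\ (u,y)\aran(t,x),\ t\le u+2h_k\},\\
J_k&=\sup\{|z-y|:\ u\in h_k\Z_+,\ (u,y)\aran(u+h_k,z),\ z\in\mT^\sn_{u+h_k,h_k}\}.
\end{align*}

\begin{LEM}\label{chain}
For every $h>0$, $\ \Delta_n(h)\le2H_0+4\sum_{k:\,h_k<h}J_k$.
\end{LEM}

\begin{proof}
It is enough to prove
\[
\Delta_n(h_k)\le2H_k\qquad\text{and}\qquad H_{k+1}\le H_k+2J_k,
\]
and then to take the least $k$ with $h_k\ge h$.

For the first inequality, let $(u,y)\aran(t,x)$ with $t-u\le h_k$. Choose an ancestor of $(u,y)$ at time $h_k\floor{u/h_k}$. It is also an ancestor of $(t,x)$, so it lies within $H_k$ of both $y$ and $x$.

For the second, let $(u,y)\aran(t,x)$ with $u\in h_k\Z_+$ and $t\le u+4h_k$. If $t>u+2h_k$, choose $z$ with $(u,y)\aran(u+h_k,z)\aran(t,x)$. Then $z\in\mT^\sn_{u+h_k,h_k}$, so $|z-y|\le J_k$, and we replace $(u,y)$ by $(u+h_k,z)$. After at most two replacements we have $t\le u+2h_k$, and the remaining displacement is at most $H_k$.
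\end{proof}

\begin{LEM}\label{union}
(a) If $h_k\le1$, then $\mu_n(J_k>h_k^\alpha)\le Ch_k^\beta$.\quad (b) $\mu_n(H_0>n^{-\alpha})\le Cn^{-q}$.
\end{LEM}

\begin{proof}
(a) Write $h=h_k$. By \eqref{surv}, $\mu_n(S^\sn>h^{-\beta})\le Ch^\beta$. Off this event, at most $2h^{-1-\beta}$ times $u$ contribute to $J_k$. For each of them, the $\mu_n$-measure of the event that it contributes a displacement larger than $h^\alpha$ is at most
\[
h^{-\alpha p}\,m(n)\,\E\sum_{z\in\mT^\sn_{u+h,h}}\sum_y\1\big((u,y)\aran(u+h,z)\big)|z-y|^p\le Ch^{-\alpha p-1+p/2},
\]
by Markov's inequality, \eqref{key} and Condition~\ref{c4}. The total is $Ch^{p(1/2-\alpha)-2-\beta}$, which is at most $Ch^\beta$ by \eqref{expo}.

(b) By \eqref{surv}, $\mu_n(S^\sn>n^q)\le Cn^{-q}$. Off this event, at most $2n^{1+q}$ times $u$ contribute to $H_0$. By Conditions \ref{c2} and \ref{c5}, each contributes a displacement larger than $n^{-\alpha}$ with $\P$-probability at most $Cn^{-\kappa(1/2-\alpha)}$. As $m(n)\le Cn$, the total $\mu_n$-measure is at most $Cn^{2+q-\kappa(1/2-\alpha)}\le Cn^{-q}$.
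\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\delta_n'=\min(\{1\}\cup\{h_k:J_k>h_k^\alpha\})$ and $\delta_n=\delta'_n\1(H_0\le n^{-\alpha})$. Summing Lemma~\ref{union}(a) over $h_k\le h$ and adding (b) gives \eqref{t1a}. If $0<h\le\delta_n$, then Lemma~\ref{chain} gives
\[
\Delta_n(h)\le2n^{-\alpha}+4\sum_{k:\,h_k<h}h_k^\alpha\le C(n^{-\alpha}+h^\alpha).
\]
Since $\Delta_n(0)=0$, this proves \eqref{t1b}. In discrete time with bounded steps we always have $H_0\le Cn^{-1/2}$, so we may use $\delta_n'$ in place of $\delta_n$ and dispense with (b). Finally, $n^{-\alpha}\le h^\alpha$ for positive $h\in\Z_+/n$.
\end{proof}

\begin{REM}
Conditions \ref{c2} and \ref{c5} are used only in Lemma~\ref{union}(b). In discrete time, the probability estimated there is also bounded by Markov's inequality and Condition~\ref{c4} with $s=1,2$, with $p$ in place of $\kappa$. So in discrete time Theorems \ref{t2} and \ref{t3} need only Conditions \ref{c1}, \ref{c3}, \ref{c4} and \ref{c6}.
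\end{REM}

\section{Convergence of the range}\label{sec:range}

For a nonzero finite measure $\nu$ and $r>0$, put $\ell_r(\nu)=\inf\{\nu(B(x,r)):x\in\supp\nu\}$.

\begin{PRP}\label{lmb}
Under Conditions \ref{c1}--\ref{c5}, for all $r,s>0$,
\[
\lim_{a\downarrow0}\ \limsup_{n\to\infty}\ \P^s_n\big(\ell_r(\bar X^\sn_\infty)\le a\big)=0 .
\]
\end{PRP}

\begin{proof}
Put $\vep=r/4$. Fix $t^*>s$, $0<h\le1\wedge(s/3)$ and $\eta>0$, and let $n\ge1/h$. Cover $B(o,\vep\lceil t^*/h\rceil)$ by balls $B(z_i,\vep)$, $1\le i\le N$, where $N$ does not depend on $n$ or $\eta$. Set $U_i=B(z_i,3\vep)$ and
\[
Y=\sum_{i=1}^N\int_h^{t^*}\big|\mT^\sn_{u,h}\cap U_i\big|\ \1\big(X^\sn_u(U_i)\le\eta\big)\,du .
\]
Thus $Y$ counts particles in sparsely populated balls which nevertheless leave descendants a time $h$ later. When the indicator equals $1$, the ball $U_i$ holds at most $\eta m(n)$ particles at time $u$, and it holds none unless $S^\sn>h$. Hence \eqref{key} and \eqref{surv} give
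\begin{equation}\label{EY}
m(n)\,\E[Y]\le Nt^*\cdot\frac Ch\cdot\eta\,m(n)\,\P(S^\sn>h)\le\frac{CNt^*\eta}{h^2}.
\end{equation}

We claim that
\begin{equation}\label{claim}
s<S^\sn\le t^*,\quad\Delta_n(3h)\le\vep,\quad\ell_r(\bar X^\sn_\infty)\le\eta h/2\qquad\Longrightarrow\qquad Y\ge h/2 .
\end{equation}
Assume the left side, and choose $t$ and $x\in\mT^\sn_t$ with $\bar X^\sn_\infty(B(x,r))\le\eta h/2$. Following a line of ancestors of $(t,x)$ back to $(0,o)$, in time steps of length at most $h$, shows that $|x|\le\vep\lceil t^*/h\rceil$. So $x\in B(z_i,\vep)$ for some $i$, and then
\[
B(x,2\vep)\subset U_i\subset B(x,r).
\]
There is an interval $I\subset[h,t^*]$ of length $h$ such that $\mT^\sn_{u,h}$ meets $B(x,2\vep)$ for every $u\in I$. Indeed:
\begin{itemize}
\item If $t\ge3h$, take $I=[t-2h,t-h]$ and use the ancestors of $(t,x)$. They lie within $\vep$ of $x$.
\item If $t<3h$, take $I=[h,2h]$ and use the ancestors of any particle alive at time $3h$; one exists because $3h\le s<S^\sn$. These ancestors, and $x$ itself, lie within $\vep$ of $o$.
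\end{itemize}
Since $\int_IX^\sn_u(U_i)\,du\le\eta h/2$, we have $X^\sn_u(U_i)\le\eta$ on at least half of $I$. On that set the $i$th integrand in $Y$ is at least $1$. This proves \eqref{claim}.

Take $\eta=2a/h$. By \eqref{claim}, Markov's inequality and \eqref{EY},
\[
\mu_n\big(S^\sn>s,\ \ell_r(\bar X^\sn_\infty)\le a\big)\le\mu_n(S^\sn>t^*)+\mu_n(\Delta_n(3h)>\vep)+\frac{CNt^*a}{h^4}.
\]
Let $n\to\infty$, then $a\downarrow0$, and finally $h\downarrow0$ and $t^*\uparrow\infty$. The right side tends to $0$ by \eqref{survlim} and \eqref{equi}. Dividing by $\mu_n(S^\sn>s)$, which tends to $s_D/s>0$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We have $\bar X^\sn_\infty=\bar X^\sn_t$ on $\{S^\sn\le t\}$, and likewise for $X$. For $t>s$, \eqref{survlim} and \eqref{sbm} give $\lim_n\P^s_n(S^\sn>t)=s/t=\N^s_o(S>t)$. So Condition~\ref{c6} extends to $t=\infty$.

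Fix a sequence $n_j\to\infty$. By Skorokhod's representation theorem there are random measures $\nu_j\to\nu$ a.s., under some probability $P$, with the laws $\P^s_{n_j}(\bar X^{(n_j)}_\infty\in\cdot)$ and $\N^s_o(\bar X_\infty\in\cdot)$. It suffices to show that $K_j=\supp\nu_j$ converges in probability to the nonempty compact set $K=\supp\nu$. Fix $r>0$, and write $K^{2r}$ for the closed $2r$-neighbourhood of $K$.

Cover $K$ by finitely many open balls of radius $r$ centred in $K$. Each has positive $\nu$-measure, and hence positive $\nu_j$-measure for large $j$. So a.s.\ $K\subset K_j^{2r}$ for large $j$.

In the other direction, the closed set $F=\{y:\operatorname{dist}(y,K)\ge r\}$ has $\nu(F)=0$, so $\nu_j(F)\to0$ a.s. If $x\in K_j\setminus K^{2r}$, then $B(x,r)\subset F$, and so $\ell_r(\nu_j)\le\nu_j(F)$. Therefore, for any $a>0$,
\[
P(K_j\not\subset K^{2r})\le P(\ell_r(\nu_j)\le a)+P(\nu_j(F)>a).
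\]
Let $j\to\infty$ and then $a\downarrow0$. The right side tends to $0$ by Proposition~\ref{lmb}.
\end{proof}

\section{The extrinsic one-arm probability}\label{sec:arm}

\begin{proof}[Proof of Theorem \ref{t3}]
The map $r_0$ is continuous, and $\N_o(r_0(R)=1)=0$ by \eqref{sbm}. So Theorem~\ref{t2}, \eqref{survlim} and \eqref{sbm} give, for each $s>0$,
\[
\lim_{n\to\infty}\mu_n\big(r_0(R^\sn)>1,\ S^\sn>s\big)=\frac{s_D}s\,\N^s_o(r_0(R)>1)=\frac{\gamma s_D}2\,\N_o(r_0(R)>1,\ S>s).
\]
As $s\downarrow0$, the right side increases to $\sigma_0^2s_Dv_d(0)/2$. The remaining event $\{r_0(R^\sn)>1,\ S^\sn\le s\}$ is contained in $\{\Delta_n(s)>1\}$, and so is negligible in the same limit by \eqref{equi}. Taking $n=r^2$ proves the first assertion. The second follows because $m(r^2)\theta(r^2)\to s_D$.
\end{proof}

\section{Verifying the conditions for the voter model}\label{sec:voter}

Take $m(t)=t\vee1$ if $d\ge3$, and $m(t)=(t\vee e)/\log(t\vee e)$ if $d=2$. We quote two results. First, $m(t)\theta(t)\to1/\beta_d$; see \cite{BG} or \cite[(1.5)]{BCL}. Second, $\P^s_n(X^\sn\in\cdot)\cweak\N^s_o$ on Skorokhod space, with $(\gamma,\sigma_0^2)=(2\beta_d,\sigma^2)$ \cite[Theorem 4(b)]{BCL}.

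\begin{proof}[Proof of Theorem \ref{t4}]
The first result gives Condition~\ref{c1} with $s_D=1/\beta_d$. The second gives Condition~\ref{c6}, because Skorokhod convergence to a continuous path is locally uniform.

Use the usual graphical construction: arrows from $y$ to $x$ occur at the times of independent Poisson processes of rate $D(x-y)$, and those up to time $t$ generate $\mF_t$. Let $w^{t,x}_s$ be the site reached by following the arrows in $(t-s,t]$ backward from $(t,x)$. As a function of $s$, this is a rate one random walk with steps $D$, and $\mT_t=\{x:w^{t,x}_t=o\}$. For $u\le t$, declare $(u,y)\ara(t,x)$ if $x\in\mT_t$ and $w^{t,x}_{t-u}=y$. Concatenation of backward paths gives (AR).

The expected number of chains of $k$ arrows which start from $o$ and occur in chronological order during $[0,t]$ is $t^k/k!$. In particular, only finitely many sites are reached by time $t$, so the paths of $\mT$ have the required form. Given $\mF_u$, the descendants of a particle $(u,y)$ form a translated copy of the whole process. Condition~\ref{c3} therefore follows from the boundedness of $m\theta$. The probability in Condition~\ref{c5} is at most $2^k/k!$ with $k=\lceil N/(\sqrt d\,L)\rceil$, which is $O(N^{-\kappa})$ for every $\kappa$.

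Finally, translation invariance gives, for $p\ge0$,
\[
\E\sum_{x\in\mT_t}|x-w^{t,x}_s|^p=\sum_x\E\big[|w^{t,o}_s|^p;\ w^{t,o}_t=-x\big]=\E|w^{t,o}_s|^p\le C(s\vee1)^{p/2},
\]
by the usual moment bound for a centred walk with bounded steps. This is Condition~\ref{c4}, and the case $p=0$ is Condition~\ref{c2}. The one-arm constants are read off from Theorem~\ref{t3}.
\end{proof}

\section{Verifying the conditions for lattice trees}\label{sec:trees}

Let $d>8$ and $L$ be large. Take $m(t)=A^2V(t\vee1)$ and put $\tau_k(x)=\P(x\in\mT_k)$. We quote three results which predate \cite{HP}.
\begin{itemize}
\item[(L1)] $k\,\theta(k)\to2/(AV)$ as $k\to\infty$ \cite[Theorem 1.4]{HH}.
\item[(L2)] $\P^s_n(X^\sn\in\cdot)\cweak\N^s_o$ on Skorokhod space, with $(\gamma,\sigma_0^2)=(1,v)$. This is \cite[Theorem 1.2]{HHP}, in the present normalisation.
\item[(L3)] $\sum_x\tau_k(x)\le C$ and $\sum_x|x|^2\tau_k(x)\le Ck$ \cite[Theorem 3.7]{Hol}.
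\end{itemize}
The higher moments come from the following lemma, which is proved in Section~\ref{sec:moments}.

\begin{LEM}\label{moments}
Let $\tau_k:\Z^d\to[0,\infty)$, $k\ge1$, be any finitely supported functions. Suppose that for some $K\ge1$ and all $j,k\ge1$,
\[
\tau_{j+k}\le K\,\tau_j*\tau_k,\qquad\sum_x\tau_k(x)\le K,\qquad\sum_x|x|\tau_k(x)\le K\sqrt k .
\]
Then $\sup_kk^{-p/2}\sum_x|x|^p\tau_k(x)<\infty$ for every $p\ge0$.
\end{LEM}

\begin{proof}[Proof of Theorem \ref{t5}]
Let $\ara$ be ancestry in the tree rooted at $o$, and let $\mF_k$ be generated by the tree up to generation $k$. Then (AR) is clear, and Condition~\ref{c5} holds for every $\kappa$ because edges have bounded length. Conditions \ref{c1} (with $s_D=2A$), \ref{c6} and \ref{c2} follow from (L1), (L2) and (L3), respectively.

Given a tree $T$ and $y\in T_k$, cut $T$ at $y$ into the subtree $T^y$ formed by $y$ and its descendants, and the tree $T'$ obtained by deleting the strict descendants of $y$. The pair $(T',T^y)$ determines $T$, and $W(T)=W(T')W(T^y)$. Moreover, $T'$ agrees with $T$ up to generation $k$. Summing over $T'$ and $T^y$ separately, with no avoidance constraint, shows that for $G\in\mF_k$ and any set $\mathcal B$ of trees containing $o$,
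\begin{equation}\label{cut}
\P(G,\ y\in\mT_k,\ \mT^y-y\in\mathcal B)\le\rho\,\P(G,\ y\in\mT_k)\,\P(\mT\in\mathcal B).
\end{equation}
Since $\floor{u+t}-\floor u\ge\floor t$, it follows that the conditional probability in Condition~\ref{c3} is at most $\rho\,\theta(t)\le C/m(t)$.

Inequality \eqref{cut} also gives
\begin{equation}\label{two}
\P\big((k,y)\ara(k+j,x)\big)\le\rho\,\tau_k(y)\tau_j(x-y).
\end{equation}
Summing over $y$ yields $\tau_{k+j}\le\rho\,\tau_k*\tau_j$. By (L3) and the Cauchy--Schwarz inequality, Lemma~\ref{moments} applies. Now take $k=\floor{t-s}$ and $j=\floor t-k\le s+1$. By \eqref{two}, the left side of Condition~\ref{c4} is at most
\[
\rho\sum_y\tau_k(y)\sum_x|x|^p\tau_j(x)\le Cj^{p/2}\le C(s\vee1)^{p/2}.
\]
All six conditions therefore hold, and Theorem~\ref{t3} gives the stated one-arm constant.
\end{proof}

\section{Proof of Lemma \ref{moments}}\label{sec:moments}

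Write $M_p(n)=\sum_x|x|^p\tau_n(x)$, where $n$ is now a positive integer. By H\"older's inequality, it suffices to treat integers $p\ge2$ so large that $2K^2(2/3)^{p/2}\le\frac12$. Fix $N$ and put $b=\max_{n\le N}n^{-p/2}M_p(n)$, which is finite. For $n\le N$, H\"older's inequality gives
\[
M_{p-1}(n)\le M_0(n)^{1/p}M_p(n)^{1-1/p}\le Kb^{1-1/p}n^{(p-1)/2}.
\]
For $2\le n\le N$, write $n=j+k$ with $j,k\le2n/3$. The binomial theorem shows that
\[
|x+y|^p\le|x|^p+|y|^p+2^p\big(|x|^{p-1}|y|+|x||y|^{p-1}\big).
\]
Summing this against $K\tau_j(x)\tau_k(y)$, we obtain
\begin{align*}
M_p(n)&\le K^2\big[M_p(j)+M_p(k)\big]+2^pK\big[M_{p-1}(j)M_1(k)+M_1(j)M_{p-1}(k)\big]\\
&\le\big[2K^2(2/3)^{p/2}\,b+2^{p+1}K^3b^{1-1/p}\big]\,n^{p/2}.
\end{align*}
Hence $b\le M_p(1)+\frac12b+2^{p+1}K^3b^{1-1/p}$. This bounds $b$ independently of $N$.\qed

\begin{REM}
The lemma also applies to critical spread-out oriented percolation with $d>4$. There $\tau_{j+k}\le\tau_j*\tau_k$ by independence, and (L3) follows from \cite[Theorem 1.1]{HS}. This gives the sixth moment bound left as a hypothesis in Theorem~6 of the June 2018 version of \cite{HP}. That bound is already known by lace expansion methods \cite{CS,SS}.
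\end{REM}

\end{document}
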